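\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Dmd}{\Diamond}
\newcommand{\Fm}{\mathrm{Fm}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Grz}{\mathrm{Grz}}
\newcommand{\Sfour}{\mathrm{S4}}
\newcommand{\Sfive}{\mathrm{S5}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}

\title{On Additive Modal Formulas, without Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Dvorkin's description of the modal formulas that distribute over disjunction in the logics K, GL, and S5 (with parameters) and in S4 and Grz (without parameters). The original proof relies on the Lyndon interpolation property of each of these logics. Ours needs only their completeness for finite models and the invariance of truth under p-morphisms. It also names the normal form explicitly: an additive formula $\varphi(p)$ is equivalent to the disjunction of $\varphi(\bot)$ and those members of a given finite list that imply $\varphi(p)$.
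\end{abstract}

\section{Introduction}

Let $\Lambda$ be a normal modal logic and $\alpha(p,\vec r)$ be a formula, in which the variables $\vec r$ are regarded as \emph{parameters}. Reading $\Dmd\psi$ as $\alpha(\psi,\vec r)$, with the variables of $\psi$ kept apart from $\vec r$, gives a translation of the modal language into itself. The formulas whose translations belong to $\Lambda$ form the logic \emph{interpreted in $\Lambda$ by $\alpha$}. For example,
\begin{itemize}
\item $p\lor\Dmd p$ interprets $\Grz$ in $\GL$~\cite{Gold78};
\item $(r\land p)\lor\Dmd p$ interprets the weak Grzegorczyk logic in $\GL$~\cite{Dvo}.
\end{itemize}
The interpreted logic is normal exactly when $\Lambda$ proves
\[
\alpha(p\lor q,\vec r)\leftrightarrow\alpha(p,\vec r)\lor\alpha(q,\vec r)
\qquad\text{and}\qquad \neg\alpha(\bot,\vec r).
\]
A formula with the first property is called \emph{$\Lambda$-additive}, and one with the second is called \emph{normal}. The basic examples are the \emph{path formulas}
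\[
\langle\varkappa_0,\dots,\varkappa_n\rangle p:=
\varkappa_0\land\Dmd(\varkappa_1\land\dots\land\Dmd(\varkappa_n\land p)\dots),
\]
where $n\geq0$ and $p$ does not occur in the $\varkappa_i$.

Van Benthem~\cite{Benth98} proved that the formulas which distribute over arbitrary unions in all Kripke models are, up to equivalence, the disjunctions of path formulas. By~\cite{BCY26}, these are also the normal $\K$-additive formulas. Fontaine and Venema~\cite{FV18} proved an effective analog for the $\mu$-calculus by means of automata. Dvorkin~\cite{Dvo} reproved the result for $\K$ and settled four more logics. His theorem says that, up to equivalence, the additive formulas are
\begin{itemize}
\item in $\K$ and $\GL$, the disjunctions of a $p$-free formula and finitely many path formulas;
\item in $\Sfive$, the same disjunctions with $n\leq1$ in every path formula;
\item in $\Sfour$ and $\Grz$, if there are no parameters, $\bot$, $\top$, $p$, $\Dmd p$, $\Dmd\Box\Dmd p$, and $p\lor\Dmd\Box\Dmd p$.
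\end{itemize}
His proof first passes to positive formulas, using Lyndon interpolation for the five logics and a positivity theorem from~\cite{DvoMon}. For $\K$, $\GL$, and $\Sfive$, it then normalizes positive formulas connective by connective over a special class of models. For $\Sfour$ and $\Grz$, it computes two modal lattices, with nine and seven elements, and rules out the elements that have no additive representative.

In this paper, we prove the whole theorem without these steps. Additivity is used once, to make $p$ true at a single world $x$. We then write down a formula $\delta$ that describes the position of $x$, and deduce $\delta\to\varphi$ from the monotonicity of the given formula $\varphi$. For $\Sfive$, $\Sfour$, and $\Grz$, this amounts to exhibiting a bisimulation, and the syntax of $\varphi$ plays no role. For $\K$ and $\GL$, we attach a short chain leading to $x$ to an arbitrary model of $\delta$.

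Several ingredients are borrowed. The plan of collecting the path formulas that imply $\varphi$, duplicating successors, and moving a path from one model to another comes from the classical proof of van Benthem's theorem (see~\cite[Section~2.7]{BRV01}), which uses saturated models and compactness. Finite doubled frames with $p$ true at one world are used for all five logics in~\cite{Dvo}. Directed bisimulations go back to Kurtonina and de~Rijke~\cite{KR97}, and the frame in Lemma~\ref{l:dir} is the bisimulation product known from work on interpolation~\cite{Marx95,DvoMon}. The way we shorten a chain for $\GL$ is the usual selection of maximal points~\cite{Fine85}. Our contribution consists of Lemmas~\ref{l:S5}, \ref{l:KGL}, and~\ref{l:S4}, which carry out the classical plan on finite models of each logic.

Section~\ref{s:pre} fixes notation, and Section~\ref{s:gen} contains two lemmas common to all cases. We treat $\Sfive$ in Section~\ref{s:S5}, $\K$ and $\GL$ in Section~\ref{s:KGL}, and $\Sfour$ and $\Grz$ in Section~\ref{s:S4}. Section~\ref{s:prob} mentions two questions.

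\section{Preliminaries}\label{s:pre}

\subsection{Modal formulas}

We take $\bot$, $\to$, and $\Dmd$ as primitive connectives. For a finite tuple $\vec r$ of parameters, $\Fm(p,\vec r)$ and $\Fm(\vec r)$ are the sets of formulas in the indicated variables. We write $\psi_\bot$ for the result of substituting $\bot$ for $p$ in $\psi$. The empty disjunction is $\bot$, and the empty conjunction is $\top$.

\subsection{Kripke semantics}

From now on, $\Lambda$ is one of the five logics. A \emph{$\Lambda$-model} is a \emph{finite} Kripke model whose relation is
\begin{itemize}
\item arbitrary for $\K$, and a strict partial order for $\GL$;
\item a preorder for $\Sfour$, a partial order for $\Grz$, and universal for $\Sfive$.
\end{itemize}
If $a$ is related to $b$, we say that $a$ \emph{sees} $b$, or that $b$ is a \emph{successor} of $a$. We use the following textbook facts~\cite{BRV01,ChZa97}.
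\begin{itemize}
\item A formula belongs to $\Lambda$ iff it is true at all worlds of all $\Lambda$-models. For $\K$ and $\GL$, it suffices to consider the roots of finite trees, in which a node sees its children ($\K$) or its proper descendants ($\GL$).
\item Truth is invariant under p-morphisms of models. We do not require these to be onto, so this includes invariance under generated submodels.
\end{itemize}
A class of pointed $\Lambda$-models is \emph{complete} if every $\Lambda$-consistent formula is true in one of its members. In $\Sfour$, $\Grz$, and $\Sfive$, every variable-free formula is equivalent to $\bot$ or $\top$, since these logics prove $\Dmd\top$ and $\neg\Dmd\bot$.

\subsection{Monotone and additive formulas}

Let $\cM[X]$ be the model obtained from $\cM$ by making $p$ true exactly on the set $X$, and let $\cM[x]:=\cM[\{x\}]$. By soundness and completeness, $\varphi$ is $\Lambda$-additive iff
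\[
\cM[X\cup Y],w\vDash\varphi
\quad\Longleftrightarrow\quad
\cM[X],w\vDash\varphi\ \text{ or }\ \cM[Y],w\vDash\varphi
\]
for all $\Lambda$-models $\cM$ and all $X$, $Y$, $w$. In that case $\varphi$ is \emph{monotone in $\Lambda$}: its truth at a world of a $\Lambda$-model survives any enlargement of the value of $p$.

The formula $\langle\varkappa_0,\dots,\varkappa_n\rangle p$ holds at $v_0$ iff there is a path $v_0,\dots,v_n$ such that $v_i\vDash\varkappa_i$ for all $i$ and $v_n\vDash p$. Hence path formulas are additive and normal. Formulas without $p$ are additive, and so are disjunctions of additive formulas. This gives the ``if'' parts of Theorems~\ref{t:S5} and~\ref{t:KGL}.

\section{General results on monotone and additive formulas}\label{s:gen}

\begin{definition}
A \emph{directed bisimulation} from $\cM$ to $\cN$ is a relation $Z$ between their worlds such that, whenever $a\mathrel Z u$,
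\begin{itemize}
\item $a$ and $u$ agree on $\vec r$, and $\cM,a\vDash p$ implies $\cN,u\vDash p$;
\item (forth) for every successor $b$ of $a$, there is a successor $u'$ of $u$ with $b\mathrel Z u'$;
\item (back) for every successor $u'$ of $u$, there is a successor $b$ of $a$ with $b\mathrel Z u'$.
\end{itemize}
\end{definition}

\begin{lemma}\label{l:dir}
Let $\varphi\in\Fm(p,\vec r)$ be monotone in $\Lambda$, and let $Z$ be a directed bisimulation from a $\Lambda$-model $\cM$ to a $\Lambda$-model $\cN$. If $w\mathrel Z v$ and $\cM,w\vDash\varphi$, then $\cN,v\vDash\varphi$.
\end{lemma}
\begin{proof}
Make $Z$ a frame in which $(a,u)$ sees $(b,u')$ iff $a$ sees $b$ and $u$ sees $u'$. This finite frame inherits the condition on the relation in the definition of a $\Lambda$-model. By forth and back, both projections are p-morphisms. Pulling back the valuations of $\cM$ and $\cN$ gives $\Lambda$-models $\cZ_1$ and $\cZ_2$ on $Z$. They agree on $\vec r$, and the value of $p$ in $\cZ_1$ is contained in its value in $\cZ_2$. So $\varphi$ passes from $(\cM,w)$ to $(\cZ_1,(w,v))$, then by monotonicity to $(\cZ_2,(w,v))$, and then to $(\cN,v)$.
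\end{proof}

\begin{lemma}\label{l:crit}
Let $\varphi$ be $\Lambda$-additive, $\cC$ be a complete class, and $D$ be a finite set of formulas monotone in $\Lambda$. Suppose that, whenever $(\cM,w)\in\cC$ and $\cM[x],w\vDash\varphi\land\neg\varphi_\bot$, there is $\delta\in D$ such that $\cM[x],w\vDash\delta$ and $\Lambda\vdash\delta\to\varphi$. Then $\varphi$ is $\Lambda$-equivalent to
\[
\alpha:=\varphi_\bot\lor\bigvee\{\delta\in D\mid\Lambda\vdash\delta\to\varphi\}.
\]
\end{lemma}
\begin{proof}
Monotonicity of $\varphi$ gives $\Lambda\vdash\alpha\to\varphi$. If the converse fails, then $\cM,w\vDash\varphi\land\neg\alpha$ for some $(\cM,w)\in\cC$. Since $\varphi_\bot$ is false at $w$, the value of $p$ is a non-empty finite set. By additivity, it contains a world $x$ with $\cM[x],w\vDash\varphi$. The corresponding $\delta$ is a disjunct of $\alpha$. It holds at $w$ in $\cM[x]$ and therefore in $\cM$, a contradiction.
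\end{proof}

It remains to choose $\cC$ and $D$ for each logic.

\section{Additive formulas in S5}\label{s:S5}

A \emph{color} is a conjunction containing exactly one of $r$ and $\neg r$ for each $r$ in $\vec r$. Every world has a unique color. Let $\cC_\Sfive$ consist of the pointed $\Sfive$-models in which no color occurs exactly once. This class is complete, because every world can be replaced by two copies.

For a set $C$ of colors, the formula $\chi_C:=\Box\bigvee C\land\bigwedge_{c\in C}\Dmd c$ says that $C$ is the set of colors occurring in the model. Let $D_\Sfive$ be the finite set of all formulas
\[
\chi_C\land c\land p\qquad\text{and}\qquad\chi_C\land c\land\Dmd(d\land p),
\]
where $c$ and $d$ are colors and $C$ is a set of colors.

\begin{lemma}\label{l:S5}
Let $\varphi\in\Fm(p,\vec r)$ be monotone in $\Sfive$, $(\cM,w)\in\cC_\Sfive$, and $\cM[x],w\vDash\varphi$. Then there is $\delta\in D_\Sfive$ such that $\cM[x],w\vDash\delta$ and $\Sfive\vdash\delta\to\varphi$.
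\end{lemma}
\begin{proof}
Let $C$ be the set of colors in $\cM$, and let $c$ and $d$ be the colors of $w$ and $x$. Take for $\delta$ the first displayed formula if $x=w$, and the second otherwise. Then $\cM[x],w\vDash\delta$.

Suppose that $\cN,v\vDash\delta$ for an $\Sfive$-model $\cN$. Let $a\mathrel Z u$ mean that $a$ and $u$ have the same color and that $\cN,u\vDash p$ if $a=x$. By the choice of $\delta$, we have $w\mathrel Z v$, and every world of $\cM$ is related to a world of $\cN$. Every world of $\cN$ is also in the range of $Z$, since its color occurs in $\cM$ at a world other than $x$. As both accessibility relations are universal, $Z$ is a directed bisimulation from $\cM[x]$ to $\cN$. Lemma~\ref{l:dir} gives $\cN,v\vDash\varphi$.
\end{proof}

\begin{theorem}\label{t:S5}
A formula $\varphi\in\Fm(p,\vec r)$ is $\Sfive$-additive iff it is $\Sfive$-equivalent to a formula
\[
\varkappa\lor(\lambda\land p)\lor\bigvee_{i<k}\bigl(\mu_i\land\Dmd(\nu_i\land p)\bigr),
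\qquad\varkappa,\lambda,\mu_i,\nu_i\in\Fm(\vec r).
\]
It is moreover normal iff one can take $\varkappa=\bot$.
\end{theorem}
\begin{proof}
Apply Lemmas~\ref{l:crit} and~\ref{l:S5}, and merge the disjuncts of the form $\chi_C\land c\land p$. This gives $\varkappa=\varphi_\bot$, whence the last claim.
\end{proof}

\begin{corollary}
Up to equivalence, the $\Sfive$-additive formulas without parameters are $\bot$, $p$, $\Dmd p$, and $\top$. The first three are the normal ones.
\end{corollary}

\section{Additive formulas in K and GL}\label{s:KGL}

Let $\Lambda\in\{\K,\GL\}$. A \emph{twin} of a node in a tree model is another child of the same parent that generates an isomorphic submodel. Let $\cC_\Lambda$ consist of the finite tree models for $\Lambda$, pointed at the root, in which every non-root node has a twin. This class is complete. Indeed, in any finite tree model we can work from the leaves to the root, replacing each immediate subtree of the current node by two copies. The map sending copies to originals is a p-morphism.

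Fix $\varphi\in\Fm(p,\vec r)$. We may assume that all the parameters $\vec r$ occur in it. Let $\Sigma$ be the set of its subformulas, and let $s:=|\Sigma|$. The \emph{type} of a world is the conjunction of those formulas $\psi_\bot$ and $\neg\psi_\bot$, for $\psi\in\Sigma$, that are true there. Types belong to $\Fm(\vec r)$, and there are at most $2^s$ of them. Put
\[
D_\varphi:=\{\langle t_0,\dots,t_n\rangle p\mid n\leq s\text{ and }t_0,\dots,t_n\text{ are types}\}.
\]

\begin{lemma}\label{l:KGL}
Let $\varphi$ be monotone in $\Lambda$, $(\cM,w)\in\cC_\Lambda$, and $\cM[x],w\vDash\varphi\land\neg\varphi_\bot$. Then there is $\delta\in D_\varphi$ such that $\cM[x],w\vDash\delta$ and $\Lambda\vdash\delta\to\varphi$.
\end{lemma}
\begin{proof}
Unless another model is named, truth refers to $\cM[x]$. Let $A$ be the branch of the tree from $w$ to $x$, inclusive. For all $a\in A$ and $\psi\in\Sigma$,
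\begin{equation}\label{e:split}
a\vDash\Dmd\psi
\quad\Longleftrightarrow\quad
a\vDash\Dmd\psi_\bot\ \text{ or }\ \psi\text{ holds at a successor of }a\text{ in }A.
\end{equation}
To see this, note that $\psi$ and $\psi_\bot$ agree outside $A$, because $x$ is not reachable from there. Also, if $a$ has a successor satisfying $\psi_\bot$, then it has one outside $A$, since a successor in $A$ can be replaced by its twin. Thus $a\vDash\Dmd\psi_\bot$ iff $\psi$ holds at a successor of $a$ outside $A$, and \eqref{e:split} follows.

Next we arrange that $|A|\leq s+1$. For $\K$, this is already so: $\varphi$ and $\varphi_\bot$ differ at $w$, so the distance from $w$ to $x$ is at most the modal depth of $\varphi$. For $\GL$, we keep in $A$ only $w$ and, for each $\psi\in\Sigma$ that holds somewhere on the branch, the last node of the branch where it holds. By transitivity, \eqref{e:split} remains true. The node $x$ is kept, since $p\in\Sigma$.

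List $A$ in order as $w=a_0,\dots,a_n=x$, let $t_i$ be the type of $a_i$, and put $\delta:=\langle t_0,\dots,t_n\rangle p$. Then $\delta\in D_\varphi$ and $w\vDash\delta$.

Suppose that $\delta$ holds at $v_0$ in a $\Lambda$-model $\cN$, as witnessed by a path $v_0,\dots,v_n$. Let $\cN'$ be the disjoint union of $\cN[\emptyset]$ and the restriction of $\cM[x]$ to $A$, with additional arrows from each $a_i$ to all successors of $v_i$. If $a_i$ sees $a_j$, then $v_i$ sees $v_j$: for $\K$ we have $j=i+1$, and for $\GL$ we have $i<j$. This has two consequences. First, for $\GL$ the irreflexive relation of $\cN'$ is transitive, so $\cN'$ is a $\Lambda$-model in both cases. Second, the map that sends each $a_i$ to $v_i$ and fixes the worlds of $\cN$ satisfies forth. It satisfies back because of the additional arrows. Since $a_i$ and $v_i$ have the same type and $\cN,v_n\vDash p$, this map is a directed bisimulation from $\cN'$ to $\cN$.

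We claim that, for all $\psi\in\Sigma$ and $i\leq n$,
\[
\cN',a_i\vDash\psi\quad\Longleftrightarrow\quad\cM[x],a_i\vDash\psi.
\]
In the induction on formulas, only the case of $\Dmd\psi\in\Sigma$ needs an argument. The model $\cN[\emptyset]$ is a generated submodel of $\cN'$. So $a_i$ has a successor there satisfying $\psi$ iff $\cN,v_i\vDash\Dmd\psi_\bot$. By equality of types, this is the first alternative in~\eqref{e:split} for $a=a_i$. By the induction hypothesis, the existence of a successor in $A$ satisfying $\psi$ in $\cN'$ is the second alternative. This proves the claim.

In particular, $\cN',a_0\vDash\varphi$, and Lemma~\ref{l:dir} gives $\cN,v_0\vDash\varphi$.
\end{proof}

\begin{theorem}\label{t:KGL}
Let $\Lambda\in\{\K,\GL\}$. A formula $\varphi\in\Fm(p,\vec r)$ is $\Lambda$-additive iff it is $\Lambda$-equivalent to $\varkappa\lor\bigvee_{i<k}\delta_i$ for some $\varkappa\in\Fm(\vec r)$ and path formulas $\delta_i\in\Fm(p,\vec r)$. It is moreover normal iff one can take $\varkappa=\bot$.
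\end{theorem}
\begin{proof}
Lemmas~\ref{l:crit} and~\ref{l:KGL} give such a disjunction with $\varkappa=\varphi_\bot$.
\end{proof}

\begin{remark}\label{r:size}
Like the proof in~\cite{Dvo}, this one is effective. Both logics are decidable, so the normal form can be computed by testing $\delta\to\varphi$ for each $\delta\in D_\varphi$. It has $2^{O(s^2)}$ disjuncts, each of size polynomial in the length of $\varphi$.
\end{remark}

\section{Additive formulas in S4 and Grz}\label{s:S4}

In this section, $\Lambda\in\{\Sfour,\Grz\}$ and there are no parameters. A world is \emph{maximal} if all its successors see it. As observed in~\cite{Dvo}, in every $\Lambda$-model
\begin{equation}\label{e:max}
v\vDash\Dmd\Box\Dmd p\quad\Longleftrightarrow\quad v\text{ sees a maximal world satisfying }p.
\end{equation}
Indeed, a maximal world satisfying $p$ satisfies $\Box\Dmd p$. Conversely, a world satisfying $\Box\Dmd p$ sees a maximal world, by finiteness. The latter sees a world satisfying $p$, which is again maximal.

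Let $\cC_\Lambda$ consist of the pointed $\Lambda$-models $(\cM,w)$ such that
\begin{enumerate}
\item[(a)] for every world $x$, some successor of $w$ does not see $x$;
\item[(b)] if $\Lambda=\Sfour$, then every world has a successor other than itself.
\end{enumerate}
To see that this class is complete, start with a $\Lambda$-model generated by a world $w_0$. For $\Sfour$, first replace each world by two copies lying in the same cluster. Then take two disjoint copies of the model, and add one more copy $w$ of $w_0$ that sees every world and is seen only by itself. The result is in $\cC_\Lambda$, and the map sending copies to originals is a p-morphism.

\begin{lemma}\label{l:S4}
Let $\varphi\in\Fm(p)$ be monotone in $\Lambda$, $(\cM,w)\in\cC_\Lambda$, and $\cM[x],w\vDash\varphi$. Then there is $\delta\in\{p,\ \Dmd\Box\Dmd p,\ \Dmd p\}$ such that $\cM[x],w\vDash\varphi_\bot\lor\delta$ and $\Lambda\vdash\delta\to\varphi$.
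\end{lemma}
\begin{proof}
If $w$ does not see $x$, then $\varphi_\bot$ holds at $w$. Being variable-free, it is provable, so $\varphi$ is provable and any $\delta$ will do.

Now assume that $w$ sees $x$. By (a), $w$ is not maximal. Let $\delta$ be $p$ if $x=w$, $\Dmd\Box\Dmd p$ if $x$ is maximal, and $\Dmd p$ otherwise. Then $\cM[x],w\vDash\delta$. Suppose that $\cN,v\vDash\delta$ for a $\Lambda$-model $\cN$. Then $v$ sees a world $y$ satisfying $p$ such that $y=v$ if $x=w$, and $y$ is maximal if $x$ is. Define
\[
a\mathrel Z u\quad:\Longleftrightarrow\quad
\text{each of }p,\ \Dmd p,\ \Box\Dmd p\text{ that holds at }a\text{ in }\cM[x]\text{ holds at }u\text{ in }\cN[y].
\]
We have $w\mathrel Z v$, because $\Box\Dmd p$ fails at $w$ by (a). Moreover:
\begin{itemize}
\item A world that does not see $x$ satisfies none of the three formulas, so it is related to every world of $\cN$.
\item Every world of $\cM$ is related to $y$. Indeed, $y$ satisfies $p$ and $\Dmd p$. If $\Box\Dmd p$ holds anywhere in $\cM[x]$, then $x$ is maximal, so $y$ is maximal and satisfies $\Box\Dmd p$.
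\end{itemize}
We check that $Z$ is a directed bisimulation from $\cM[x]$ to $\cN[y]$. Let $a\mathrel Z u$.

\emph{Forth.} Let $a$ see $b$. If $b$ does not see $x$, take $u':=u$. Otherwise $a\vDash\Dmd p$, so $u$ sees $y$, and we take $u':=y$.

\emph{Back.} Let $u$ see $u'$. If some successor of $a$ does not see $x$, take it for $b$. Otherwise $\Box\Dmd p$ holds at $a$ and hence at $u$, so $u'$ satisfies both $\Dmd p$ and $\Box\Dmd p$. Then any successor $b\neq x$ of $a$ will do. If there is none, then $a=x$ is maximal and, by (b), $\Lambda=\Grz$. Hence $u=y$ is maximal in a partial order, so $u'=u$, and we take $b:=a$.

By Lemma~\ref{l:dir}, $\cN[y],v\vDash\varphi$. By monotonicity, $\cN,v\vDash\varphi$.
\end{proof}

\begin{theorem}\label{t:S4}
Let $\Lambda\in\{\Sfour,\Grz\}$. A formula $\varphi\in\Fm(p)$ is $\Lambda$-additive iff it is $\Lambda$-equivalent to one of
\[
\bot,\qquad p,\qquad\Dmd\Box\Dmd p,\qquad p\lor\Dmd\Box\Dmd p,\qquad\Dmd p,\qquad\top.
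\]
These six formulas are pairwise non-equivalent, and $\top$ is the only one that is not normal. In $\Grz$, the formula $\Dmd\Box\Dmd p$ is equivalent to $\Dmd\Box p$.
\end{theorem}
\begin{proof}
By~\eqref{e:max}, $\Dmd\Box\Dmd p$ is additive and normal. Hence all six formulas are additive, and the first five are normal. Conversely, by Lemmas~\ref{l:crit} and~\ref{l:S4}, an additive $\varphi$ is equivalent to the disjunction of $\varphi_\bot$ and some of $p$, $\Dmd\Box\Dmd p$, $\Dmd p$. Here $\varphi_\bot$ is equivalent to $\bot$ or $\top$, and both $p$ and $\Dmd\Box\Dmd p$ imply $\Dmd p$. This leaves the six listed formulas.

To separate the five normal ones, consider the reflexive chain $0\leq1\leq2$ with $p$ true only at $x$. The sets of those $x$ for which they hold at $0$ are $\emptyset$, $\{0\}$, $\{2\}$, $\{0,2\}$, and $\{0,1,2\}$, respectively. Finally, in a finite partial order the right-hand side of~\eqref{e:max} is also the truth condition of $\Dmd\Box p$.
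\end{proof}

\section{Problems for future research}\label{s:prob}

\begin{enumerate}
\item Dvorkin~\cite{Dvo} asks for the additive formulas with parameters in $\Sfour$ and $\Grz$, a case that we have not treated. The lemmas of Section~\ref{s:gen} apply to it. The proof of Lemma~\ref{l:S4} does not, since a world that does not see $x$ can no longer be related to every world of $\cN$. Which finite sets $D$ work in the presence of parameters?
\item Can the bound $2^{O(s^2)}$ in Remark~\ref{r:size} be improved?
\end{enumerate}

\end{document}
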